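# Undecidability of Freeness for Linear Program Schemas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program schema is *free* if each of its control paths is executable under some interpretation. It is *linear* if no function or predicate symbol occurs twice in it. Paterson proved in 1967 that freeness is undecidable for arbitrary schemas. The question was left open for linear schemas, which are the model underlying dependence analysis and program slicing.

We show that freeness of linear schemas is undecidable, and more precisely $\Pi^0_1$-complete. This holds for schemas with unary symbols, a single loop and a single conditional. If more conditionals are allowed, it also holds with a fixed number of variables.

The first restriction is tight: when no loop body contains a test, freeness of linear schemas is decidable in polynomial time.

## 1 Introduction

Given a program, a static analyser usually disregards the meaning of its operations and records only which variables each statement reads and writes. The object being analysed is then a *program schema*, that is, a program with uninterpreted function and predicate symbols. Since the analyser does not recognise two operations as being the same, every statement gets its own symbol. Such a schema is called *linear*.

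It is also customary to reason as if every path of the control-flow graph could be executed. The schemas for which this is true are called *free*. Several results on equivalence and slicing of linear schemas assume freeness [2, 3, 4, 6], so one would like an algorithm that checks it.

Even a linear schema may fail to be free, as the following one shows.

```
while p(x) do {
    c := k(c);  x := g(y);
    if r(c) then y := f(c) else skip
}
```

After an iteration that takes the `else` branch, the next iteration gives `x` the value it already has. The loop therefore cannot stop at that point. If `skip` is replaced by `y := f'(c)`, the schema becomes free.

Linearity makes such repetitions look easy to detect. Every symbol of a term names the assignment that produced it, so two equal terms must have passed through the same assignments in the same order. In particular, one cannot build the two sides of an instance of Post's correspondence problem in two separate variables and then compare them.

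In this paper, we prove that freeness of linear schemas is nevertheless undecidable. The idea is to send two copies of one term through the same assignments, the second copy $d$ iterations behind the first. In each iteration, a copy may require the `then` branch, require the `else` branch, or accept both. Its requirements form a word over $\{0,1\}$ with holes, and both copies reach the final test only if this word has period $d$. Because of the holes, periodicity can express that each configuration of a Turing machine follows from the previous one.

One loop and one conditional suffice (Theorem 1), whereas the problem is easy if no test lies inside a loop (Theorem 2). With an unbounded number of conditionals, a fixed number of variables suffices (Theorem 3).

**Related work.** Free schemas were introduced by Paterson [8], see also [7]. He proved freeness undecidable by a reduction from Post's correspondence problem. He also proved it decidable whether a schema is both free and *liberal*, where liberal means that no path computes a term twice.

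Equivalence is decidable for linear free schemas that are conservative [6] or liberal [2]. Danicic, Hierons and Laurence extend some of this theory to a class of near-liberal schemas [3]. The decidability of freeness for linear schemas is left open in their work on slicing [4, 5].

Our proof borrows two ideas. Checking a computation with two readers placed one configuration apart is the classical argument for two-head automata, which Luckham, Park and Paterson applied to non-linear schemas [7]. Words with holes, and their periods, are due to Berstel and Boasson [1]. Our contribution is to realise both readers with the same assignments, and to synchronise them although every control path is allowed.

## 2 Preliminaries

**Schemas.** Schemas are built from `skip` and assignments $x := f(x_1,\dots,x_n)$ by sequential composition, conditionals `if` $p(\bar x)$ `then` $S_1$ `else` $S_2$, and loops `while` $p(\bar x)$ `do` $S$. There are no jumps and no assignments of the form $x:=y$. A schema is *linear* if each function or predicate symbol occurs in it at most once. It is *monadic* if all its symbols are unary.

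**Paths and terms.** A *path* is a finite walk in the control-flow graph that starts at the entry. Paths are executed symbolically. Initially each variable $x$ holds the term $x$, and an assignment applies its function symbol to the terms held by its arguments. A test examines an *atom* $p(t_1,\dots,t_n)$, where the $t_i$ are the current terms of its arguments.

**Freeness.** A path is *executable* if some interpretation of the symbols and some initial values drive the schema along it. By considering Herbrand interpretations, this holds iff the path does not give both outcomes to the same atom. A schema is *free* if all its paths are executable.

The outcome of the last test of a path can be chosen at will. Hence *a schema is free iff no path tests the same atom twice*. In particular, the non-free schemas are recursively enumerable, so freeness is in $\Pi^0_1$.

**Partial words.** Positions in words are numbered from $0$. A *partial word* is a word over $\{0,1,\diamond\}$, where $\diamond$ is called a *hole*. An integer $d\ge1$ is a *period* of a partial word $w$ if $w_i=w_{i+d}$ whenever both letters exist and are bits. This condition is not transitive. For instance, $0\diamond1$ has period $1$.

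## 3 Computing a Term Twice

We start with a variant of the example in the introduction. It releases the same term at two moments that may be arbitrarily far apart, and it restricts what can happen in between. Consider the following loop body.

```
y'' := h3(y');  y' := h2(y);
(update c)
if r(c) then { x := h4(y'');  y := h1(c) } else skip
```

Iterations are numbered from $0$. Let $b_t$ be $1$ if iteration $t$ takes the `then` branch, and $0$ otherwise. We write $x(t)$, $y(t)$, $c(t)$ for the terms held after $t$ iterations. About the update of $c$, we assume only that the terms $c(t)$ are pairwise distinct.

**Lemma 1.**

1. *If $d\ge1$ and $b_0b_1\cdots$ starts with $1011\,0^{d-1}$, then $x(3)=x(3+d)$.*
2. *If $s<t$, $b_s=1$ and $x(s)=x(t)$, then $b_i=0$ for all $s<i<t$.*

*Proof.* Write $H(u)$ for $h_4(h_3(h_2(u)))$. An iteration with $b_t=0$ leaves $x$ and $y$ unchanged. If $b_t=1$, then $y(t+1)=h_1(c(t+1))$, and
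$$x(t+1)=H(y(t-1))\ \text{ if } t\ge1,\qquad x(t+1)=h_4(h_3(y'))\ \text{ if } t=0 .$$

For 1, we have $y(1)=y(2)$. Hence $x(3)=H(y(1))=H(y(2))=x(4)=x(3+d)$.

For 2, assume the contrary, and let $i$ be the largest index with $s<i<t$ and $b_i=1$. Then $x(t)=H(y(i-1))$. Since $x(s)$ is the same term, $x$ was last assigned before iteration $s$ in some iteration $j$ with $1\le j<s$. Thus $x(s)=H(y(j-1))$.

Iteration $j$ also assigned $y$, and $j+1\le i-1$. So $y(i-1)=h_1(c(k))$ for some $k\ge j+1$. On the other hand, $y(j-1)$ is either the initial term $y$, or $h_1(c(k'))$ for some $k'\le j-1$. These terms differ, a contradiction. ∎

## 4 Switch Grammars

We describe the routes that a term can take through a schema by a left-linear grammar over the alphabet $A=\{0,1,\diamond,\star\}$. A bit requires the corresponding branch of a conditional, and a hole requires nothing. The letter $\star$ requires a branch that will be fixed in the text of the schema.

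**Definition 1.** A *switch grammar* has a finite set $Q$ of non-terminals, including a start symbol $\omega$ and a *source* $\iota\ne\omega$. The only production of $\iota$ is $\iota\to\varepsilon$. Every other non-terminal $q$ has one of the following:

- a single production $q\to q'\diamond$;
- a single production $q\to q'\star$;
- one or two productions of the form $q\to q'b$, with distinct bits $b$.

A language $L\subseteq A^+$ is *backward determined* if, for every word $\eta$, the quotient $L\eta^{-1}=\{w\mid w\eta\in L\}$ is contained in one of the sets
$$\{\varepsilon\},\qquad A^*\diamond,\qquad A^*\star,\qquad A^*\{0,1\}.$$
In other words, a suffix tells whether the word is complete and, if not, what kind of letter precedes it.

**Lemma 2.** *For every non-empty, regular, backward determined language $L$, one can compute a switch grammar that generates $L$.*

*Proof.* Take as non-terminals the non-empty quotients $L\eta^{-1}$, of which there are finitely many, with $\omega=L$ and $\iota=\{\varepsilon\}$. Take the production $\iota\to\varepsilon$, and the productions $q\to(qa^{-1})\,a$ for all $a\in A$ with $qa^{-1}\neq\emptyset$. ∎

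### 4.1 Languages of Computed Terms

Fix a switch grammar generating a language $L$. We add a non-terminal $\bot$ with the single production $\bot\to\bot\diamond$. Each $q\in Q\cup\{\bot\}$ receives two variables $x_q$ and $x'_q$. The variable $x_\bot$ serves as a clock and is also written $c$.

Call a non-terminal *switched* if it is not $\iota$ and has no production ending in $\diamond$. Let $z$ be a bit. For a switched $q$ and a bit $b$, put $q[b]=q'$ if $q\to q'b$ is a production, or if $q\to q'\star$ is a production and $b=z$. Otherwise put $q[b]=\bot$. The schema $\mathrm{Step}(z)$ consists of three parts, in this order:

1. the assignments $x'_q:=g_q(x_q)$, for all $q\in Q\cup\{\bot\}$;
2. the assignments $x_q:=f_q(x'_{q'})$, for all productions $q\to q'\diamond$, including that of $\bot$;
3. the conditional `if` $r(c)$ `then` $B_1$ `else` $B_0$, where $B_b$ consists of the assignments $x_q:=f_{q,b}(x'_{q[b]})$ for all switched $q$.

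This schema is linear and monadic. The assignments for holes lie outside the conditional, so the terms they produce do not record which branch is taken.

Let $z_0\cdots z_{N-1}$ be a non-empty word of bits. We consider schemas that execute $\mathrm{Step}(z_0),\dots,\mathrm{Step}(z_{N-1})$ cyclically. The $N$ copies share their variables but have pairwise disjoint sets of symbols. Further code may be added, provided that $x_\iota$ is the only one of the variables $x_q,x'_q$ that it assigns.

Along a path, we number the executed steps from $0$. Let $b_t$ be the branch taken in step $t$, and let $x_q(t)$ be the term held by $x_q$ after $t$ steps, at the point where step $t$ would begin. The term $c(t)$ contains exactly $2t$ function symbols. Therefore *the conditionals of the steps never test an atom twice*.

A word $w\in A^+$ *occurs at* $s\ge0$ if

- $b_{s+i}=w_i$ whenever $w_i$ is a bit, and
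- $b_{s+i}=z_{(s+i)\bmod N}$ whenever $w_i=\star$.

**Lemma 3.** *Let $d$ be a positive multiple of $N$, and consider a path with at least $t+d$ steps. Then $x_\omega(t)=x_\omega(t+d)$ iff there is a word $w\in L$ such that $s=t-|w|\ge0$, $w$ occurs at $s$ and at $s+d$, and $x_\iota(s)=x_\iota(s+d)$.*

*Proof.* For $q\neq\iota$, we have $x_q(i+1)=f(g_{q'}(x_{q'}(i)))$, where the symbols belong to copy $i\bmod N$. If $q\to q'\diamond$, then $f=f_q$. If $q$ is switched, then $f=f_{q,b_i}$ and $q'=q[b_i]$. We unfold $x_\omega(t)$ by this equation until we reach $\iota$ or time $0$.

If $\iota$ is not reached, then $x_\omega(t)$ has exactly $2t$ function symbols, and none of them is a copy of $g_\iota$.

Suppose that $\iota$ is reached at time $s$. The unfolding has not met $\bot$, since $\bot$ leads only to itself. It has therefore followed the derivation of a word $w\in L$ of length $t-s$ that occurs at $s$. Conversely, if a word $w\in L$ occurs at $s=t-|w|$, then the unfolding follows its derivation. In this situation,
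$$x_\omega(t)=C_w(x_\iota(s)),$$
where the context $C_w$ depends only on $w$ and on $t\bmod N$. This proves the "if" direction.

Assume now that $x_\omega(t)=x_\omega(t+d)$. If neither unfolding reached $\iota$, the two terms would have different sizes. If exactly one did, exactly one of the terms would contain a copy of $g_\iota$. So both reach $\iota$.

Read from the root, a context $C_w$ ends with the first copy of $g_\iota$ in the term. Its symbols $f_q$ and $f_{q,b}$ identify the productions used, and hence $w$. The two unfoldings thus give the same word $w$ and the same argument of $C_w$. ∎

In the situation of Lemma 3, the stars of $w$ require the same bits in both occurrences, because $N$ divides $d$. Let $\hat w$ be the partial word obtained by writing these bits in place of the stars. Then *$d$ is a period of $\hat w$*: if $\hat w_i$ and $\hat w_{i+d}$ are bits, both are equal to $b_{s+d+i}$.

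### 4.2 Languages of Machine Runs

Let $M$ be a deterministic Turing machine with input alphabet $\Sigma$ and one tape, infinite to the right. Put $U=\Sigma\cup\{\#\}$. A configuration confined to the first $e$ tape squares is written as a word of length $e$ over an alphabet $W$ disjoint from $U$. The state is attached to the scanned square.

Let $R$ be the set of pairs $(\gamma,\delta)$ of non-empty words of equal length such that one of the following holds:

- $\gamma\in v\#U^*$ for some $v\in\Sigma^*$, and $\delta$ is the initial configuration on $v$, padded with blanks;
- $\gamma$ is a configuration and $\delta$ is its successor;
- $\gamma=\delta$ is a halting configuration.

Read as words of pairs of letters, these pairs form a regular language.

Fix an injective coding of $U\cup W$ by bit words of some length $\kappa\ge1$, in which $\#$ has code $0^\kappa$. Let $E$ be the morphism that maps each $a\in A$ to $00a$. A *cell* is a word
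$$011\;(000\varphi)^3\;E(\alpha\,\zeta\,\sigma_0\,\sigma_1\,\sigma_2),$$
where $\alpha$ and $\zeta$ are bits, $\varphi\in\{0,1,\diamond\}$ is the *flag*, and $\sigma_0,\sigma_1,\sigma_2\in A^\kappa$ are the *slots*. All cells have length $\lambda=21+9\kappa\ge30$, which is a multiple of $3$. The following is immediate from the format.

**Fact 1.**

- (a) In a concatenation of cells, two adjacent letters both differ from $0$ only at offsets $1$ and $2$ of a cell.
- (b) A cell with flag $0$ has the letter $0$ at every offset divisible by $3$.
- (c) A cell with flag $1$ has the letter $1$ at offsets $6$, $10$ and $14$. These offsets cover all residues modulo $3$.

**Definition 2.** The language $K_M$ consists of the concatenations of $m$ non-empty *rows* of cells, where $m$ is a positive multiple of $3$, subject to the following conditions. Slot indices are taken modulo $3$.

1. In each row, $\alpha=1$ exactly in the first cell, and $\zeta=1$ exactly in the last cell.
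2. The flag is $0$ in row $1$, $\diamond$ in row $2$, and $1$ in all later rows.
3. In row $1$, $\sigma_1=\star^\kappa$ and $\sigma_0=\sigma_2=\diamond^\kappa$.
4. Each row $j\ge2$ encodes a pair $(\gamma_j,\delta_j)\in R$, one position per cell. Its slots $\sigma_{j-1}$ carry the codes of the letters of $\gamma_j$, its slots $\sigma_j$ carry those of $\delta_j$, and its slots $\sigma_{j+1}$ are $\diamond^\kappa$.
5. We have $\gamma_2\in U^+$ and $\gamma_j\in W^+$ for $j\ge3$, and $\delta_m$ is a halting configuration.

The definition does not require the rows to have equal lengths, nor consecutive pairs to fit together.

**Lemma 4.** *The language $K_M$ is non-empty, effectively regular and backward determined.*

*Proof.* We may assume that $M$ has a halting state, so $K_M$ is non-empty. The conditions of Definition 2 can be checked by a finite automaton, since $R$ is regular.

Now read a word of $K_M$ from right to left. The number of letters read gives the offset in the current cell. The number $j$ of the current row is known modulo $3$, because $m\equiv0$ and $j$ decreases after each cell with $\alpha=1$.

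A cell outside row $1$ belongs to row $2$ iff its slot $\sigma_{j-1}$ codes a letter of $U$. We therefore know when the first cell of row $2$ has been passed, that is, when we enter row $1$. This information fixes the kind of every letter in the slots.

The flag is a hole iff $j=2$. This is known when the flag is reached, because the slots lie to its right. All other letters are bits. Finally, the word is complete exactly when a whole cell of row $1$ with $\alpha=1$ has been read. ∎

**Lemma 5.** *Let $u\in K_M$. Let $\hat u$ be obtained by replacing its stars with the codes of the letters of a word $\delta_1\in U^+$ that has one letter per cell of row $1$. Let $d=e\lambda$ with $e\geq 1$ and $d<|u|$. Then $d$ is a period of $\hat u$ iff every row has $e$ cells and $\delta_j=\gamma_{j+1}$ for $1\le j<m$.*

*Proof.* Assume that $d$ is a period, and number the cells from $1$. Cell $1$ has $\alpha=1$ and flag $0$. Cell $1+e$ exists, so it has $\alpha=1$ and a flag other than $1$. It is therefore the first cell of row $2$, and row $1$ has $e$ cells.

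The bits $\zeta$ repeat with period $e$. Hence the rows end exactly at the multiples of $e$, and every row has $e$ cells. The shift by $d$ thus places each cell of row $j$ on the corresponding cell of row $j+1$. The only slot that is free of holes in both cells is $\sigma_j$. It carries $\delta_j$ in row $j$ and $\gamma_{j+1}$ in row $j+1$, so these words are equal.

Conversely, under the stated conditions, corresponding cells of consecutive rows agree on the fixed letters, on $\alpha$ and $\zeta$, and on that slot. Their flags are $(0,\diamond)$, $(\diamond,1)$ or $(1,1)$. So $d$ is a period. ∎

When all rows have the same number $e$ of cells and $\delta_j=\gamma_{j+1}$ for all $j<m$, we call $\hat u$ a *run of width $e$ from $\delta_1$*. The next fact follows from the definition of $R$. To make $m$ a multiple of $3$, one repeats the halting configuration.

**Fact 2.** Let $v\in\Sigma^*$. If there is a run from a word of $v\#U^*$, then $M$ halts on $v$. If $M$ halts on $v$, then there is a run from every sufficiently long word of $v\#U^*$.

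## 5 Reduction with One Loop and One Conditional

### 5.1 The Schema

Lemma 5 needs $d<|u|$. We must therefore prevent the second copy of a term from waiting until the first has finished. For this purpose, we use the construction of Section 3 and add a prefix to the words of $K_M$:
$$L_M\;=\;1{\diamond}{\diamond}\,(0{\diamond}{\diamond})^*\,{\diamond}{\diamond}{\diamond}\;K_M .$$

This language is backward determined. Reading from the right, we recognise the end of the factor in $K_M$ by Lemma 4. Three holes follow, and then groups of two holes and one bit. The word is complete exactly when this bit is $1$.

Take a switch grammar for $L_M$ by Lemma 2, and let $N=1$ and $z_0=0$. The schema $S_M$ is as follows.

```
while p(x_ω) do {
    y'' := h3(y');  y' := h2(y);
    parts 1 and 2 of Step(0);
    if r(c) then { B1;  x_ι := h4(y'');  y := h1(c) }
            else B0
}
```

It is linear and monadic. Lemma 3 applies to it, and so does Lemma 1 with $x=x_\iota$.

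Every word of $L_M$ has the form $w=\pi u$ with $u\in K_M$. We write $P=|\pi|$. Then $\pi_0=1$, the positions $3,6,\dots,P-6$ of $\pi$ carry $0$, and all its other positions are holes. Since $z_0=0$, every star is read as $0$. Thus $\hat w=\pi\hat u$, where $\delta_1\in\#^+$.

### 5.2 Soundness and Completeness

**Lemma 6 (Soundness).** *If $S_M$ is not free, then $M$ halts on the empty word.*

*Proof.* The predicate $r$ is never applied twice to the same term. Hence, on some path, $x_\omega(t)=x_\omega(t+d)$ with $d\ge1$. By Lemma 3, a word $w=\pi u\in L_M$ occurs at some $s$ and at $s+d$, with $x_\iota(s)=x_\iota(s+d)$. Moreover, $d$ is a period of $\hat w$, and hence of $\hat u$.

We have $b_s=w_0=1$, so Lemma 1 gives $b_{s+i}=0$ for $0<i<d$. Since $w_{P+1}=u_1=1$, it follows that
$$d\le P+1. \tag{1}$$

We claim that $d\le|u|-3$. Assume instead that $|u|\le d+2$. The last cell of $u$ has flag $1$. By Fact 1(c), there is a position $j\equiv d\pmod 3$ such that $w_j=1$ and
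$$P+|u|-\lambda+6\;\le\; j\;\le\; P+|u|-\lambda+14 .$$
The lower bound and (1) give $j-d\ge3$. The upper bound, the assumption and $\lambda\ge30$ give $j-d\le P+16-\lambda\le P-6$. Hence $w_{j-d}=0$, which contradicts the period $d$. The claim is proved.

The letters $\hat u_{d+1}$ and $\hat u_{d+2}$ therefore exist. Neither is $0$, because $\hat u_1=\hat u_2=1$. By Fact 1(a), $\lambda$ divides $d$. Lemma 5 now shows that $\hat u$ is a run from a word of $\#^+$, and Fact 2 concludes. ∎

**Lemma 7 (Completeness).** *If $M$ halts on the empty word, then $S_M$ is not free.*

*Proof.* By Fact 2, there is a word $u\in K_M$ such that $\hat u$ is a run of some width $e$ from $\#^e$. Put $d=e\lambda$, choose the prefix $\pi$ of length $P=d+3$, and let $w=\pi u$. We check that $d$ is a period of $\hat w$ by comparing positions $i$ and $i+d$.

- If $i<3$, position $i+d$ is one of the last three holes of $\pi$.
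- If $3\le i<P$ and $w_i$ is a bit, then $w_i=0$ and $3$ divides $i$. Position $i+d$ of $w$ is position $i-3<d$ of $u$. It lies in row $1$ and carries $0$ by Fact 1(b).
- If $i\ge P$, both positions lie in $\hat u$, and Lemma 5 applies.

There is thus a bit word $\beta$ of length $d+|w|$ that agrees with the bits of $\hat w$ placed at offset $0$ and at offset $d$. We set its unconstrained positions to $0$. Positions $1,\dots,d-1$ of $\pi$ contain no $1$, so $\beta$ starts with $10^{d-1}$.

Consider the path whose branch sequence is $101\beta$. The word $w$ occurs at $3$ and at $3+d$, and $x_\iota(3)=x_\iota(3+d)$ by Lemma 1. By Lemma 3, the loop guard tests the same atom after $3+|w|$ iterations and after $3+|w|+d$ iterations. ∎

**Theorem 1.** *Freeness of linear schemas is $\Pi^0_1$-complete. This holds for monadic linear schemas with exactly one loop and one conditional.*

*Proof.* Membership in $\Pi^0_1$ was noted in Section 2. The schema $S_M$ is computable from $M$. By Lemmas 6 and 7, it is free iff $M$ does not halt on the empty word. ∎

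It follows that no computable function bounds the length of a shortest non-executable path in a non-free linear schema. It also follows that every recursively enumerable class of free linear schemas omits some free linear schema.

The inner test may be a loop instead of a conditional.

**Corollary 1.** *Freeness is $\Pi^0_1$-complete for monadic linear schemas with two nested loops and no conditional.*

*Proof.* Let $T$ be the `then` branch of $S_M$. It assigns every variable that $B_0$ assigns. Neither $T$ nor $B_0$ reads a variable assigned by one of them. Hence $B_0$ followed by any positive number of executions of $T$ has the same effect as $T$. Using a new variable $n$, replace the conditional by

```
B0;  n := k(n);  while r(n) do { T;  n := k'(n) }
```

The predicate $r$ is applied to terms of strictly increasing size. The possible sequences of atoms tested by $p$ are the same as in $S_M$. So the new schema is free iff $S_M$ is free. ∎

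## 6 Decision Procedure for Loops without Inner Tests

By Theorem 1 and Corollary 1, a single test of either kind inside a loop makes freeness undecidable. We now treat the remaining case, for symbols of any arity.

**Theorem 2.** *Freeness is decidable in polynomial time for linear schemas in which no loop body contains a predicate symbol.*

*Proof.* A path meets each conditional at most once and enters each loop at most once. By linearity, a repeated atom must therefore come from the guard of one loop. Every loop lies on some path, so we may examine the loops separately.

Consider `while` $p(\bar x)$ `do` $B$, where $B$ is a sequence of $\ell$ assignments. We define a directed multigraph on these assignments. For each assignment $a$ and each of its argument places, occupied by a variable $y$:

- if $y$ is assigned before $a$ in $B$, draw an edge from $a$ to the last such assignment;
- otherwise, if $y$ is assigned somewhere in $B$, draw a *carry edge* from $a$ to the last assignment to $y$ in $B$;
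- otherwise, draw no edge.

The *root* of a guard variable that is assigned in $B$ is its last assignment. We claim that the guard can test an atom twice iff no cycle is reachable from a root. This condition can be checked in polynomial time.

Suppose that no cycle is reachable. After more than $\ell$ iterations, the term of each assigned guard variable is the complete unfolding of the graph from its root. Its remaining arguments are the entry values of variables that $B$ does not assign. All guard variables then keep their terms from one iteration to the next, so an atom is repeated.

Suppose that a cycle is reachable from the root of a guard variable $x$. By linearity, no symbol of $B$ occurs in the terms held on entry to the loop. After $i$ iterations, the occurrences of symbols of $B$ in the term of $x$ therefore correspond bijectively to the walks from its root with fewer than $i$ carry edges.

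Every cycle contains a carry edge, since the other edges lead strictly backwards in $B$. So, for every $i$, some walk from the root has exactly $i$ carry edges. The number of occurrences thus increases strictly with $i$, and no atom is repeated. ∎

## 7 Bounding the Number of Variables

The number of variables of $S_M$ grows with $M$. To bound it, we fix a universal machine and supply its input through the stars.

**Theorem 3.** *There is a constant $k$ such that freeness is $\Pi^0_1$-complete for monadic linear schemas with $k$ variables, one loop and no nested conditionals.*

*Proof.* Fix a machine $M$ whose halting problem is $\Sigma^0_1$-complete, and a switch grammar for $K_M$ with set of non-terminals $Q$. No prefix is added this time.

Given an input $v$, put $n=|v|+1$ and $N=n\lambda$. Let $z_0\cdots z_{N-1}$ consist of $n$ blocks of length $\lambda$. The $j$-th block carries the code of the $j$-th letter of $v\#$ at the offsets of slot $\sigma_1$, and $0$ elsewhere. The schema $S_v$ is as follows.

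```
while p(o) do {
    Step(z_0); ... ; Step(z_{N-1});
    if p'(c) then { o := h1(x_ω);  x_ι := h2(c) }
             else o := h3(c)
}
```

It has the required form, with $k=2|Q|+3$ variables. We show that it is not free iff $M$ halts on $v$.

Assume that $S_v$ is not free. Clock terms are pairwise distinct, so the repeated atom has the form $p(h_1(\cdot))$. Thus $x_\omega(t)=x_\omega(t+d)$ for positive multiples $t$ and $d$ of $N$, and the last conditional takes its `then` branch after $t$ steps. By Lemma 3, some $u\in K_M$ occurs at $s=t-|u|$ and at $s+d$, and $x_\iota(s)=x_\iota(s+d)$.

The term $x_\iota(s)$ is either the initial one or $h_2(c(j))$ for some $j\le s<t$. If $s+d\ge t$, then $x_\iota(s+d)=h_2(c(j'))$ for some $j'\ge t$, which is a different term. Hence $d<|u|$.

Both $s$ and $d$ are multiples of $\lambda$. The stars of $u$ are therefore filled with the codes of a factor $\delta_1$ of $v\#v\#\cdots$, and Lemma 5 shows that $\hat u$ is a run of width $d/\lambda$. In particular $|u|=md$, so $N$ divides $s$. It follows that $\delta_1=(v\#)^{d/N}$, and $M$ halts on $v$ by Fact 2.

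Conversely, assume that $M$ halts on $v$. By Fact 2, there is a run $\hat u$ from $(v\#)^j$ for some $j\ge1$. By Lemma 5, it has period $d=jN$. We can thus choose the branches of the steps so that $u$ occurs at $0$ and at $d$.

Let the last conditional take its `then` branch only after $|u|$ steps and after $|u|+d$ steps. Both numbers are multiples of $N$. Since $d<|u|$, we have $x_\iota(0)=x_\iota(d)$. By Lemma 3, the guard tests the same atom at these two times. ∎

## 8 Conclusion

Linearity forces equal terms to follow the same route through a schema, but it does not force them to follow it at the same time. The delay between two copies of a term provides enough storage to simulate a Turing machine. As a result, freeness of linear schemas is undecidable with a single test inside a loop, while it is decidable in polynomial time without such tests. Any decidable criterion that guarantees freeness must leave out some free linear schemas.

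These results concern the recognition of free schemas. They do not settle Paterson's question of whether equivalence is decidable for schemas that are known to be free. We have also not tried to minimise the constant in Theorem 3.
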